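\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{demo}[1]%
{\par\medskip\noindent{\em #1.}\enspace}%
{\strut\hfill\mbox{$\Box$}\par\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\Gn}{\Gamma_n}
\newcommand{\g}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\De}{\Delta}
\newcommand{\RG}{R_{\Gamma}}
\newcommand{\SG}{S_{\Gamma}}
\newcommand{\Kc}{K_{\lambda_c}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}

\begin{document}

\title{Wreath product convolution by joining cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frenkel and Wang which
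identifies a convolution operator on wreath products with a cubic
expression in Heisenberg generators, and so produces the Virasoro
algebra. Half of the operator is computed by joining two cycles and
applying Schur's lemma. The other half is its adjoint.
\end{abstract}

\section*{Introduction}

Let $\G$ be a finite group and $\Gn=\G^n\rtimes S_n$ its wreath
product with the symmetric group. The class functions on all the
$\Gn$ together form a Fock space $\RG$ for a Heisenberg algebra,
which acts by induction and restriction \cite{W1,FJW}. Each conjugacy
class $c$ of $\G$ determines a class sum $\Kc$ in $\Gn$ which
generalizes the sum of all transpositions. Frenkel and Wang
\cite[Theorem~3]{FW} proved that convolution with $\Kc$ is the
operator
\[
 \De_c=\sum_{\g}\frac{|\G|^2\,\g(c^{-1})}{d_\g^2\,\zeta_c}\,\De^\g .
\]
Here $\g$ runs over the irreducible characters of $\G$, $d_\g=\g(1)$,
$\zeta_c=|\G|/|c|$, and $\De^\g$ is a cubic expression in the
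Heisenberg generators labelled by $\g$. Commutators of $\De_c$ with
these generators then give the Virasoro algebra
\cite[Theorem~4]{FW}, in parallel with Lehn's construction for
Hilbert schemes \cite{L}.

The proof in \cite{FW} first treats the symmetric group, by counting
the transpositions which join two cycles and those which cut one
cycle in two. This case is due to Goulden \cite{Go}. The result is
then restated as an eigenvalue formula for Schur functions. Finally,
the eigenvalues of the two operators are compared for general $\G$,
using the classification of the irreducible characters of $\Gn$, the
formula for their degrees, and a multinomial expansion.

Our aim is to prove the theorem, for every $\G$ and every $c$, from
the joins alone. Joining two cycles with cycle-products $u$ and $v$
gives the cycle-product $wh^{-1}vhu$, where $w$ runs over $c$ and $h$
over $\G$. Schur's lemma evaluates both sums, and the coefficient
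displayed above comes out at once. The cuts need not be computed,
since convolution with a class function is self-adjoint. We use no
representations of $S_n$ or $\Gn$ and no Schur functions, and
Goulden's formula is obtained as a special case.

Several earlier works are close to this one. Lehn and Sorger
isolated the joining part of Goulden's operator by means of the
number of cycles \cite{LS1}, and computed both joins and cuts with
coefficients in a Frobenius algebra \cite{LS2}. Wang \cite{W2}
restated the theorem of \cite{FW} in the language of Frobenius
algebras, deducing the new form from the old. Zhang and Zhou
\cite{ZZ} obtained colored cut-and-join equations for wreath Hurwitz
numbers; for their work we rely on the accounts in \cite{FGK,FG}, the
first of which describes the approach as representation theoretic.
For cyclic $\G$ and the identity class $c$, Fesler, Gorodkov and
Karev \cite{FGK} gave a direct argument, computing joins and cuts in
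the conjugacy class variables and then applying a discrete Fourier
transform. Our ingredients are thus classical, and it is well known
that the two halves of Goulden's operator are adjoint. The
simplification lies in using adjointness in place of the computation
of the cuts, and Schur's lemma for $\G$ in place of the character
theory of $\Gn$.

Sect.~\ref{sect_fock} introduces the operators on the Fock space, and
Sect.~\ref{sect_wreath} the characteristic map. Both consist of
standard material. We supply the short proofs, so that only the basic
character theory of finite groups and the description of the
conjugacy classes of $\Gn$ are assumed. The theorem is proved in
Sect.~\ref{sect_conv}.

\section{Heisenberg and Virasoro operators} \label{sect_fock}

Let $\G^*$ be the set of irreducible complex characters of $\G$, and
let $\SG$ be the polynomial ring over $\C$ in the variables
$p_k(\g)$, $k\ge1$, $\g\in\G^*$. We give $p_k(\g)$ {\em weight} $k$
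and {\em degree} $1$. The operators
\[
 a_{-k}(\g)=p_k(\g),\qquad
 a_k(\g)=k\frac{\partial}{\partial p_k(\g)}\quad(k\ge1),\qquad
 a_0(\g)=0
\]
satisfy the Heisenberg relations
$[a_k(\be),a_m(\g)]=k\,\delta_{k,-m}\delta_{\be\g}$. Put
\[
 L_m^\g=\frac12\sum_{i+j=m}\no{a_i(\g)a_j(\g)},\qquad
 \De^\g=\frac16\sum_{i+j+k=0}\no{a_i(\g)a_j(\g)a_k(\g)},
\]
where the indices run over $\Z$ and the colons move the factors with
negative index to the left. Thus $\De^\g$ is the zero mode of
$\frac16\no{a^\g(z)^3}$, where $a^\g(z)=\sum_k a_k(\g)z^{-k-1}$.
Sorting its terms by the signs of the indices gives
$\De^\g=J^\g+C^\g$, with
\[
 J^\g=\frac12\sum_{i,j\ge1}a_{-i-j}(\g)a_i(\g)a_j(\g),\qquad
 C^\g=\frac12\sum_{i,j\ge1}a_{-i}(\g)a_{-j}(\g)a_{i+j}(\g).
\]

The following standard relations (cf. \cite{KR,FW}) will be used only
for Theorem~\ref{th_vir}.

\begin{proposition} \label{prop_vir}
For $k,m\in\Z$ and $\be,\g\in\G^*$ we have
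\begin{align}
 [\De^\be,a_m(\g)]&=-m\,\delta_{\be\g}L_m^\g, \label{eq_comm}\\
 [L_k^\be,L_m^\g]&=\delta_{\be\g}
  \Bigl((k-m)L_{k+m}^\g+\frac{k^3-k}{12}\,\delta_{k,-m}\Bigr).
  \label{eq_vir}
\end{align}
\end{proposition}

\begin{demo}{Proof}
Operators with different labels commute, so we take $\be=\g$ and omit
the label. Taking the commutator of a monomial with $a_m$ deletes one
factor $a_{-m}$ in all possible ways and multiplies by $-m$. This
gives (\ref{eq_comm}), and also $[L_k,a_m]=-m\,a_{k+m}$. By the
Jacobi identity, $E=[L_k,L_m]-(k-m)L_{k+m}$ then commutes with all
multiplications and partial derivatives, so it is a scalar. Since $E$
changes the weight by $-k-m$, it vanishes unless $m=-k$. In that case
we may assume $k>0$ by antisymmetry, and
\[
 E=L_kL_{-k}\cdot1=\frac12\sum_{i=1}^{k-1}L_k\,a_{-i}a_{i-k}\cdot1
  =\frac12\sum_{i=1}^{k-1}i(k-i)=\frac{k^3-k}{12},
\]
which proves (\ref{eq_vir}).
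\end{demo}

\section{Class functions on wreath products} \label{sect_wreath}

For a finite group $G$ we view $\C[G]$ as the algebra of functions on
$G$ under the convolution $(f*g)(x)=\sum_y f(xy^{-1})g(y)$. Its
center is the space $R(G)$ of class functions, which carries the
symmetric bilinear form
\[
 \langle f,g\rangle=\frac1{|G|}\sum_{x\in G}f(x)g(x^{-1})
 =\frac1{|G|}\,(f*g)(1).
\]
As $R(G)$ is commutative and associative,
\begin{equation} \label{eq_self}
 \langle K*f,g\rangle=\langle f,K*g\rangle,\qquad K,f,g\in R(G).
\end{equation}

Let $\G_*$ be the set of conjugacy classes of $\G$. For $c\in\G_*$
write $\zeta_c=|\G|/|c|$ and $c^{-1}=\{w^{-1}:w\in c\}$, and for
$\g\in\G^*$ write $d_\g=\g(1)$. By Schur's lemma the central element
$\sum_h h^{-1}vh$ of $\C[\G]$ acts by a scalar in the representation
with character $\g$. Taking the trace shows that this scalar is
$|\G|\g(v)/d_\g$, whence
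\begin{equation} \label{eq_schur}
 \sum_{h\in\G}\g(u\,h^{-1}vh)=\frac{|\G|}{d_\g}\,\g(u)\g(v),
 \qquad u,v\in\G.
\end{equation}

The wreath product $\Gn$ consists of the pairs $x=(g,\pi)$ with
$g\in\G^n$ and $\pi\in S_n$, multiplied as permutations of
$\G\times\{1,\dots,n\}$:
\[
 x(y,r)=(g_{\pi(r)}\,y,\ \pi(r)).
\]
By the cycles of $x$ we mean those of $\pi$, fixed points included.
If $r$ lies on a cycle of length $k$, then
\[
 x^k(y,r)=(uy,r),\qquad u=g_{\pi^k(r)}\cdots g_{\pi^2(r)}g_{\pi(r)}.
\]
We call $u$ the {\em cycle-product} at $r$. Its conjugacy class
depends only on the cycle. The {\em type} of $x$ is the array
$\rho=(m_k(c))$, where $m_k(c)$ counts the $k$-cycles with
cycle-product in $c$. We recall from
\cite[Chapter~I, Appendix~B]{M} that the elements of a given type
form one conjugacy class, and that their centralizers have order
\begin{equation} \label{eq_centr}
 Z_\rho=\prod_{k,c}(k\zeta_c)^{m_k(c)}\,m_k(c)!.
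\end{equation}
We write $K_\rho$ for the characteristic function of this class. The
inverses of its elements have the type $\bar\rho=(m_k(c^{-1}))$.

For $u\in c\in\G_*$ set
\begin{equation} \label{eq_change}
 p_k(u)=p_k(c)=\sum_{\g\in\G^*}\g(u^{-1})\,p_k(\g).
\end{equation}
This change of variables is invertible, since orthogonality of
characters gives $p_k(\g)=\sum_c\zeta_c^{-1}\g(c)p_k(c)$. Hence the
monomials $P_\rho=\prod_{k,c}p_k(c)^{m_k(c)}$ form a basis of $\SG$.
For $x$ of type $\rho$ put $\Psi(x)=P_\rho$. Thus $\Psi(x)$ has one
factor $p_k(u)$ for each cycle of $x$, and its degree is the number
of cycles. The {\em characteristic map} is
\[
 \ch(f)=\frac1{|\Gn|}\sum_{x\in\Gn}f(x)\Psi(x),\qquad f\in\C[\Gn].
\]
It sends $K_\rho$ to $P_\rho/Z_\rho$, so it restricts to a linear
isomorphism from $\RG=\bigoplus_{n\ge0}R(\Gn)$ onto $\SG$. We take
the summands of $\RG$ to be orthogonal and transport the bilinear
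form to $\SG$, where it becomes
\begin{equation} \label{eq_form}
 \langle P_\rho,P_\tau\rangle=\delta_{\bar\rho,\tau}Z_\rho .
\end{equation}
In particular, homogeneous polynomials of different degrees are
orthogonal, and the form is non-degenerate in each degree.

\begin{lemma} \label{lem_adj}
The operators $a_k(\g)$ and $a_{-k}(\g)$ are adjoint. Consequently
$J^\g$ and $C^\g$ are adjoint.
\end{lemma}

\begin{demo}{Proof}
Let $k\ge1$. By (\ref{eq_centr}) and (\ref{eq_form}), multiplication
by $p_k(c)$ has adjoint $k\zeta_c\,\partial/\partial p_k(c^{-1})$. So
multiplication by $p_k(\g)$ has adjoint
$k\sum_c\g(c^{-1})\,\partial/\partial p_k(c)$. By (\ref{eq_change})
and the chain rule this is $k\,\partial/\partial p_k(\g)$.
\end{demo}

For Theorem~\ref{th_vir} we also recall the group theoretic
Heisenberg operators on $\RG$. Given $k\ge1$, let
$\sigma_k(\g)\in R(\G_k)$ have the value $k\g(u)$ at the elements
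with a single cycle and cycle-product $u$, and vanish elsewhere. For
$f\in R(\Gn)$ put
$\widetilde a_{-k}(\g)f=\Ind_{\G_k\times\Gn}^{\G_{k+n}}
(\sigma_k(\g)\otimes f)$. Define $\widetilde a_k(\g)f$ by restricting
$f$ to $\G_k\times\G_{n-k}$ and pairing with $\sigma_k(\g)$ in the
first factor; it is zero if $n<k$. Set $\widetilde a_0(\g)=0$.

\begin{proposition}[\cite{W1,FJW}] \label{prop_heis}
For all $m\in\Z$ we have
$\ch\circ\,\widetilde a_m(\g)=a_m(\g)\circ\ch$ on $\RG$.
\end{proposition}

\begin{demo}{Proof}
On $\G_k\times\Gn$ we have $\Psi(x,x')=\Psi(x)\Psi(x')$, so Frobenius
reciprocity gives $\ch(\Ind(f'\otimes f))=\ch(f')\ch(f)$. Moreover
$\ch(\sigma_k(\g))=\sum_c\zeta_c^{-1}\g(c)p_k(c)=p_k(\g)$. This
settles the case $m<0$. The case $m>0$ follows by taking adjoints,
using Frobenius reciprocity on $\RG$ and Lemma~\ref{lem_adj} on
$\SG$.
\end{demo}

\section{Group convolution and the Virasoro algebra}
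\label{sect_conv}

Fix $c\in\G_*$. Let $\lambda_c$ be the type with one $2$-cycle whose
cycle-product lies in $c$, and $n-2$ fixed points whose
cycle-products are $1$. Let $T\subset\Gn$ be the class of this type,
so that $\Kc$ is its characteristic function. For $n<2$ we take $T$
empty and $\Kc=0$. Put
\[
 \theta_\g=\frac{|\G|^2\,\g(c^{-1})}{d_\g^2\,\zeta_c},\qquad
 J=\sum_{\g\in\G^*}\theta_\g J^\g,\qquad
 C=\sum_{\g\in\G^*}\theta_\g C^\g,
\]
so that $\De_c=\sum_\g\theta_\g\De^\g=J+C$. For class functions $f$
the next statement is Theorem~3 of \cite{FW}.

\begin{theorem} \label{th_main}
For every $n\ge0$ and every $f\in\C[\Gn]$,
\[
 \ch(\Kc*f)=\De_c\ch(f).
\]
\end{theorem}

The proof rests on one computation. Say that $t\in T$ {\em joins}
$x\in\Gn$ if the two points transposed by $t$ lie on different cycles
of $x$.

\begin{lemma} \label{lem_join}
For every $x\in\Gn$ we have
\[
 \sum_{t\ \mathrm{joins}\ x}\Psi(tx)=J\,\Psi(x).
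\]
\end{lemma}

\begin{demo}{Proof}
Let $r$ and $s$ lie on different cycles of $x$, of lengths $i$ and
$j$, with cycle-products $u$ at $r$ and $v$ at $s$. The elements of
$T$ which transpose $r$ and $s$ correspond bijectively to the pairs
$(w,h)\in c\times\G$, by
\[
 t(y,r)=(hy,s),\qquad t(y,s)=(wh^{-1}y,r),
\]
all other points being fixed. Iterating $tx$ takes us once around the
first cycle and then once around the second:
\[
 (y,r)\ \xrightarrow{\ (tx)^i\ }\ (huy,s)
      \ \xrightarrow{\ (tx)^j\ }\ (wh^{-1}vhuy,r).
\]
The other cycles and their cycle-products are unchanged. So
$\Psi(tx)$ arises from $\Psi(x)$ on replacing $p_i(u)p_j(v)$ by
$p_{i+j}(wh^{-1}vhu)$. We sum over $w$ and then over $h$, using
(\ref{eq_schur}) each time:
\begin{align*}
 \sum_{h\in\G}\sum_{w\in c}\g(u^{-1}h^{-1}v^{-1}h\,w^{-1})
 &=\frac{|\G|\,\g(c^{-1})}{d_\g\,\zeta_c}
   \sum_{h\in\G}\g(u^{-1}h^{-1}v^{-1}h)\\
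 &=\theta_\g\,\g(u^{-1})\,\g(v^{-1}).
\end{align*}
The result is the same for all $ij$ choices of $r$ and $s$ on the two
cycles. By (\ref{eq_change}), the left side of the lemma is therefore
the sum, over the unordered pairs of factors of $\Psi(x)$, of the
results of the replacement
\[
 p_i(u)\,p_j(v)\ \longmapsto\
 \sum_{\g\in\G^*}\theta_\g\,p_{i+j}(\g)\cdot i\g(u^{-1})\cdot
 j\g(v^{-1}).
\]
By the Leibniz rule this sum is $J\Psi(x)$. Indeed, for $k\ge1$ the
derivation $a_k(\g)$ sends $p_i(u)$ to the constant
$\delta_{ki}\,i\g(u^{-1})$, and the factor $\frac12$ in $J^\g$ passes
from ordered to unordered pairs of factors.
\end{demo}

\begin{demo}{Proof of Theorem~\ref{th_main}}
Since $T$ is stable under conjugation, $\sum_{t\in T}\Psi(tx)$
depends only on the type of $x$. We may thus define a linear operator
$D$ on $\SG$ by
\[
 D\,\Psi(x)=\sum_{t\in T}\Psi(tx).
\]
Then $\ch(\Kc*f)=D\ch(f)$ for all $f\in\C[\Gn]$, and $D$ is
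self-adjoint by (\ref{eq_self}). We have to show that $D-J=C$.

If $t$ does not join $x$, then $tx$ has one more cycle than $x$. So
by Lemma~\ref{lem_join} the operator $D-J$ raises the degree by one.
The same is true of $C$, whereas $J$ lowers the degree by one. Let
$P$ and $Q$ be homogeneous of degrees $l$ and $l+1$. Orthogonality of
different degrees and Lemma~\ref{lem_adj} give
\[
 \langle (D-J)P,Q\rangle=\langle DP,Q\rangle=\langle P,DQ\rangle
 =\langle P,JQ\rangle=\langle CP,Q\rangle .
\]
The form is non-degenerate in degree $l+1$, and hence $(D-J)P=CP$.
\end{demo}

Taking $\G$ trivial, we recover Goulden's formula \cite{Go}, which is
Theorem~2 of \cite{FW}.

\begin{corollary}
For every $f\in\C[S_n]$,
\[
 \ch(K_{(1^{n-2}2)}*f)=\frac12\sum_{i,j\ge1}
 \Bigl(ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}
 +(i+j)\,p_ip_j\frac{\partial}{\partial p_{i+j}}\Bigr)\ch(f).
\]
\end{corollary}

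Finally we identify $\RG$ with $\SG$ by means of $\ch$, and deduce
Theorem~4 of \cite{FW}.

\begin{theorem} \label{th_vir}
Convolution with $\Kc$ acts on $\RG$ as $\De_c$. For $m\in\Z$ and
$\g\in\G^*$,
\[
 [\De_c,\widetilde a_m(\g)]
 =-\frac{m\,|\G|^2\,\g(c^{-1})}{d_\g^2\,\zeta_c}\,L_m^\g ,
\]
and the $L_m^\g$ satisfy the relations {\rm(\ref{eq_vir})} of
$|\G^*|$ commuting Virasoro algebras of central charge $1$.
\end{theorem}

\begin{demo}{Proof}
The first assertion is Theorem~\ref{th_main}. By
Proposition~\ref{prop_heis} the operator $\widetilde a_m(\g)$ is
identified with $a_m(\g)$, so the others follow from
Proposition~\ref{prop_vir}.
\end{demo}

\begin{remark} \rm
For the identity class $c$ we have $\theta_\g=|\G|/d_\g\ne0$. Thus
every $L_m^\g$ with $m\ne0$, and with them
$L_0^\g=\frac12[L_1^\g,L_{-1}^\g]$, is built from convolution,
induction and restriction.
\end{remark}

\begin{remark} \rm
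Two formulas above correct misprints in the arXiv version of
\cite{FW}. The factor $k-m$ of (\ref{eq_vir}) is missing from the
statement of Theorem~4 there (compare \cite{W2}). The bar in
(\ref{eq_form}) is also omitted there; it matters when some class of
$\G$ differs from its inverse.
\end{remark}

\begin{thebibliography}{FGK}

\bibitem[FG]{FG} R.~Fesler and D.~Gorodkov,
{\em Cut-and-join equations for $G(m,p,n)$}, arXiv:2612.09822.

\bibitem[FGK]{FGK} R.~Fesler, D.~Gorodkov and M.~Karev,
{\em Hurwitz numbers for reflection groups $G(m,1,n)$},
arXiv:2403.01963.

\bibitem[FJW]{FJW} I.~B.~Frenkel, N.~Jing and W.~Wang,
{\em Vertex representations via finite groups and the McKay
correspondence}, Internat. Math. Res. Notices (2000), 195--222.

\bibitem[FW]{FW} I.~B.~Frenkel and W.~Wang,
{\em Virasoro algebra and wreath product convolution},
J. Algebra {\bf 242} (2001), 656--671; arXiv:math/0006087.

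\bibitem[Go]{Go} I.~P.~Goulden,
{\em A differential operator for symmetric functions and the
combinatorics of multiplying transpositions},
Trans. Amer. Math. Soc. {\bf 344} (1994), 421--440.

\bibitem[KR]{KR} V.~G.~Kac and A.~K.~Raina,
{\em Bombay lectures on highest weight representations of infinite
dimensional Lie algebras}, World Scientific, 1987.

\bibitem[L]{L} M.~Lehn,
{\em Chern classes of tautological sheaves on Hilbert schemes of
points on surfaces}, Invent. Math. {\bf 136} (1999), 157--207.

\bibitem[LS1]{LS1} M.~Lehn and C.~Sorger,
{\em Symmetric groups and the cup product on the cohomology of
Hilbert schemes}, Duke Math. J. {\bf 110} (2001), 345--357;
arXiv:math/0009131.

\bibitem[LS2]{LS2} M.~Lehn and C.~Sorger,
{\em The cup product of Hilbert schemes for K3 surfaces},
Invent. Math. {\bf 152} (2003), 305--329; arXiv:math/0012166.

\bibitem[M]{M} I.~G.~Macdonald,
{\em Symmetric functions and Hall polynomials}, 2nd ed.,
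Clarendon Press, Oxford, 1995.

\bibitem[W1]{W1} W.~Wang,
{\em Equivariant K-theory, wreath products, and Heisenberg algebra},
Duke Math. J. {\bf 103} (2000), 1--23.

\bibitem[W2]{W2} W.~Wang,
{\em Vertex algebras and the class algebras of wreath products},
Proc. London Math. Soc. {\bf 88} (2004), 381--404;
arXiv:math/0203004.

\bibitem[ZZ]{ZZ} H.~Zhang and J.~Zhou,
{\em Wreath Hurwitz numbers, colored cut-and-join equations, and
2-Toda hierarchy}, Sci. China Math. {\bf 55} (2012), 1627--1646.

\end{thebibliography}

\end{document}
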